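\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\WPROP}{\mathsf{WPROP}}

\title{Optimal Subsidies for Proportionality\\ in Polynomial Time and Beyond Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much money is needed to make an allocation of indivisible items to $n$ agents proportional, when no single item changes the value of a bundle by more than one dollar.
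A total of $\tau(n)=\lfloor n^2/4\rfloor/n$ dollars can be necessary.
For weighted agents with additive valuations, a recent fixed-point argument shows that $\tau(n)$ is sufficient, but for general $n$ the best polynomial-time guarantee is $n/3-1/6$.
We give a polynomial-time algorithm that attains $\tau(n)$ for any number of agents, any weights, and any mixture of goods and chores.
Its allocation is also fractionally Pareto optimal and weighted proportional up to one item.
For equal weights we show that additivity is not needed: the bound $\tau(n)$ can be attained in polynomial time for all subadditive valuations, monotone or not, and even with contiguous bundles.
With unequal weights the bound extends to submodular valuations, while subadditive valuations may require an unbounded subsidy.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $M$ of $m$ indivisible items is to be divided among a set $N$ of $n$ agents.
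Agent $i$ has a valuation function $v_i:2^M\to\mathbb{R}$ and a weight $w_i>0$, where the weights sum to one.
An item may be a good for some agents and a chore for others, a setting known as \emph{mixed manna}.
An allocation $\bX=(X_1,\ldots,X_n)$ is \emph{weighted proportional} (WPROP) if $v_i(X_i)\ge w_i\cdot v_i(M)$ for every agent $i$; with equal weights it is called \emph{proportional} (PROP).
A single item already shows that this requirement can be infeasible.
One can then settle for a relaxation, such as (weighted) proportionality up to one item (PROP1, WPROP1), or pay each agent a subsidy $s_i$ that covers her shortfall.
We aim for both: an allocation that is approximately fair as it stands, and that a small total subsidy $\|\bs\|_1$ makes exactly fair.
Values are scaled so that an item is worth at most one dollar in absolute value.

\paragraph{Equal Weights.}
The problem was introduced by Wu, Zhang and Zhou~\cite{WZZ}.
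For additive goods or additive chores, they compute a PROP1 allocation that needs a total subsidy of at most $n/4$.
They also prove the lower bound
\[
\tau(n)=\max_{k\in\{0,\ldots,n\}}\frac{k(n-k)}{n}=
\begin{cases}
n/4, & n \text{ even},\\
(n^2-1)/(4n), & n\text{ odd}.
\end{cases}
\]
Wu, Xue and Zhou~\cite{WXZ} match this bound for all $n$, and for additive mixed manna.

\paragraph{General Weights.}
For weighted goods or weighted chores, the guarantee of~\cite{WZZ} is $(n-1)/2$.
Wu and Zhou~\cite{WZ} lower it to $n/3-1/6$.
Garg, Sharma and Wu~\cite{GSW1} obtain the latter bound for chores together with fractional Pareto optimality (fPO).
The work closest to ours is a recent paper of the same three authors~\cite{GSW2}, who use the KKM theorem to prove that every weighted instance of additive mixed manna has a WPROP1 allocation with subsidy at most $\tau(n)$.
Their algorithm searches through up to $(m+1)^{\binom n2}$ allocations, so it is polynomial only for fixed $n$.
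Their efficiency guarantee applies to a class of non-degenerate instances, and their reduction to that class does not establish Pareto optimality for the original instance.
All of the above results assume additive valuations.

\subsection{Our Results}

The value $\tau(n)$ cannot be lowered.
We show that it can be attained without the above restrictions.
Our first result concerns running time and efficiency.

\smallskip\noindent
\textbf{Result 1} (Theorem~\ref{thm:additive})\textbf{.}
For additive mixed manna with any number of agents and arbitrary weights, a deterministic polynomial-time algorithm finds an allocation that is WPROP1 and fPO and needs a total subsidy of at most $\tau(n)$.
\smallskip

The allocation is one of at most $n$ outcomes of a lottery in which \emph{every} agent has expected subsidy at most $1/4$.
In the original setting of~\cite{WZZ}, the same method strengthens PROP1 to envy-freeness up to one item (EF1).

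\smallskip\noindent
\textbf{Result 2} (Theorem~\ref{thm:ef1})\textbf{.}
For additive goods or additive chores with equal weights, an EF1 allocation that needs a total subsidy of at most $\tau(n)$ can be found in polynomial time.
\smallskip

We then drop additivity.

\smallskip\noindent
\textbf{Result 3} (Theorem~\ref{thm:general} and Section~\ref{ssec:limits})\textbf{.}
For subadditive valuations with equal weights, a PROP1 allocation that needs a total subsidy of at most $\tau(n)$ can be found in polynomial time using value queries.
The valuations need not be monotone, and the bundles can be made contiguous in any given order of the items.
With arbitrary weights, $\tau(n)$ suffices for submodular valuations, but no function of $n$ suffices for subadditive ones.
\smallskip

Theorem~\ref{thm:general} in fact holds for \emph{all} valuations with bounded marginals, with respect to a share that equals the proportional share in the subadditive case.
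Moreover, in each of our allocations any $k\le n/2$ agents together receive at most $k(n-k)/n$ dollars, which is optimal for every such $k$.

The three results rest on one lemma.
Consider a lottery that gives each agent her share in expectation, and in which her value varies by at most one dollar.
We show that some outcome of the lottery satisfies $\sum_{i:s_i>0}1/(1-s_i)\le n$, which implies $\|\bs\|_1\le\tau(n)$.
The lemma looks at one agent at a time and assumes nothing about the valuations.
The remaining work is to construct such lotteries.

\subsection{Other Related Works}

Halpern and Shah~\cite{HS} asked how much subsidy is needed for envy-freeness.
One dollar per agent is enough for additive goods~\cite{BDNSV}, chores~\cite{WZZ} and mixed manna~\cite{LMS}.
For general non-negative or non-positive valuations, a total of $O(n^{3/2}\sqrt{\log n})$ is enough~\cite{DS}.

Without money, Aziz, Moulin and Sandomirskiy~\cite{AMS} compute WPROP1 and fPO allocations of mixed manna by rounding a fractional allocation with acyclic support.
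We start from the same kind of fractional allocation, obtained from the linear program used in~\cite{GSW1}.
Contiguous allocations that are approximately proportional are known for additive goods~\cite{Suk} and additive mixed manna~\cite{ACIW}.
Andersen et al.~\cite{ACIS} study PROP1 for non-additive and non-monotone valuations.
For monotone subadditive goods, any EF1 allocation leaves each agent at most $1-1/n$ below her share and so needs at most $n-1$ dollars; we know of no better earlier bound for this class.

Lotteries in which utilities vary little go back to the utility guarantee of Budish, Che, Kojima and Milgrom~\cite{BCKM}, and to the related rounding of Shmoys and Tardos~\cite{ST}.
They are a standard tool in best-of-both-worlds fairness~\cite{AFSV,HSV}.
The guarantee of~\cite{BCKM} is in terms of the spread of the item values, which can be two dollars when an agent has both goods and chores.
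We adapt their rounding of sorted prefix sums, and use acyclicity to keep the variation within one dollar.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:narrow} proves the lemma on lotteries.
Results 1 and 2 are proved in Section~\ref{sec:additive} and Result 3 in Section~\ref{sec:general}.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminary}\label{sec:prelim}

We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$.
Throughout the paper, every valuation satisfies
\begin{equation}\label{eq:marginal}
v_i(\emptyset)=0 \qquad\text{and}\qquad |v_i(S+e)-v_i(S)|\le 1\quad\text{for all } S\subseteq M,\ e\in M.
\end{equation}
Chores with cost function $c_i$ correspond to $v_i=-c_i$.
The valuation $v_i$ is \emph{additive} if $v_i(S)=\sum_{e\in S}v_i(e)$, \emph{submodular} if $v_i(S\cup T)+v_i(S\cap T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all disjoint $S,T$.
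In statements about running time, all numbers are rational, and non-additive valuations are accessed by value queries.

An allocation is an ordered partition of $M$ into $n$ possibly empty bundles.
The share of agent $i$ is $\WPROP_i=w_i\cdot v_i(M)$, written $\PROP_i$ when the weights are equal.
Given \emph{targets} $\pi_1,\ldots,\pi_n$, the subsidies needed by an allocation $\bX$ are
\[
s_i=\max\{\pi_i-v_i(X_i),\,0\},\qquad i\in N.
\]
Unless stated otherwise, the targets are $\pi_i=\WPROP_i$.

\begin{definition}[WPROP1]
An allocation $\bX$ is WPROP1 (PROP1, for equal weights) if every agent $i$ can reach value at least $\WPROP_i$ by adding at most one item to $X_i$ or by removing at most one item from it.
\end{definition}

\begin{definition}[EF1]
An allocation $\bX$ is EF1 if for all $i,j\in N$ with $v_i(X_i)<v_i(X_j)$, some $e\in X_i\cup X_j$ satisfies $v_i(X_i-e)\ge v_i(X_j-e)$.
\end{definition}

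A \emph{fractional allocation} $\bx$ consists of numbers $x_{ie}\ge0$ with $\sum_i x_{ie}=1$ for each item $e$.
For additive valuations we put $v_i(x_i)=\sum_e x_{ie}\cdot v_i(e)$.

\begin{definition}[fPO]
For additive valuations, an allocation $\bX$ is fPO if no fractional allocation $\bx$ has $v_i(x_i)\ge v_i(X_i)$ for all $i\in N$ with at least one strict inequality.
\end{definition}

\section{From Narrow Lotteries to Small Subsidies}\label{sec:narrow}

We begin with the lower bound. The instance is the one from~\cite{WZZ}, with a general number of items.

\begin{lemma}\label{lem:lower}
For every $k\in\{1,\ldots,n-1\}$, there is an instance with equal weights and identical additive valuations in which, under every allocation, some $k$ agents together need at least $k(n-k)/n$ dollars.
\end{lemma}
\begin{proof}
Take $n-k$ goods of value $1$. At least $k$ agents get nothing, and each of them needs $(n-k)/n$.
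\end{proof}

A single inequality matches these lower bounds for all $k\le n/2$ at once.

\begin{definition}[Harmonic Bound]
Let $h(0)=0$, and let $h(s)=1/(1-s)$ for $0<s<1$.
Subsidies $\bs$ satisfy the harmonic bound if $\bs\in[0,1)^n$ and $\sum_{i\in N}h(s_i)\le n$.
\end{definition}

\begin{lemma}\label{lem:harmonic}
If $\bs$ satisfies the harmonic bound, then $\|\bs\|_1\le\tau(n)$, and any $k\le n/2$ agents together receive at most $k(n-k)/n$.
\end{lemma}
\begin{proof}
Let $K$ be a set of $k$ agents whose subsidies are all positive. The Cauchy--Schwarz inequality gives
\[
k^2\le\sum_{i\in K}\frac1{1-s_i}\cdot\sum_{i\in K}(1-s_i)\le n\cdot\Big(k-\sum_{i\in K}s_i\Big),
\]
that is, $\sum_{i\in K}s_i\le k(n-k)/n$.
Taking all subsidized agents for $K$ proves the first claim.
For the second, discard the agents with zero subsidy and note that $k(n-k)$ is increasing on $[0,n/2]$.
\end{proof}

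A similar concavity argument is the last step in~\cite{GSW2}, where it is applied to an allocation obtained from a fixed point.
We obtain our allocation by averaging.
A \emph{lottery} is a finite list of allocations, called its \emph{outcomes}, with positive probabilities that sum to one.

\begin{definition}[Narrow Lottery]\label{def:narrow}
A lottery is narrow for the targets $\pi_1,\ldots,\pi_n$ if for every agent $i$ there is a real function $U_i$ on its outcomes such that
\[
U_i\le v_i(X_i)\ \text{ in every outcome},\qquad \max U_i-\min U_i\le1,\qquad \E[U_i]\ge\pi_i.
\]
\end{definition}

For additive valuations we will simply take $U_i=v_i(X_i)$. The freedom to use a lower bound is needed in Section~\ref{sec:general}.

\begin{lemma}\label{lem:select}
In a narrow lottery, $\E[s_i]\le1/4$ for every agent $i$, and the subsidies of at least one outcome satisfy the harmonic bound.
\end{lemma}
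\begin{proof}
Fix an agent $i$. Let $D=\max U_i-U_i$, which takes values in $[0,1]$, and let $\delta=\E[D]$.
We have $\pi_i-v_i(X_i)\le\E[U_i]-U_i=D-\delta$, and hence
\[
s_i\le\max\{D-\delta,0\}\le(1-\delta)\cdot D.
\]
Taking expectations gives $\E[s_i]\le\delta(1-\delta)\le1/4$.

Next we show that $s_i<1$ in every outcome and that $\E[h(s_i)]\le1$.
If $\delta=0$, then $s_i$ is always zero. Suppose that $\delta>0$.
In an outcome with $s_i>0$ we have $\delta<D\le1$, so
\[
s_i\le D-\delta\le\frac{D-\delta}{D}=1-\frac{\delta}{D}.
\]
Thus $s_i<1$ and $h(s_i)\le D/\delta$.
The last inequality is also true when $s_i=0$, so $\E[h(s_i)]\le\E[D]/\delta=1$.
Summing over the agents, $\E[\sum_i h(s_i)]\le n$, and some outcome has $\sum_i h(s_i)\le n$.
\end{proof}

Given the lottery, we find such an outcome by testing each one.
For even $n$, the bound $\E[s_i]\le 1/4$ already yields an outcome with total subsidy at most $\tau(n)$.
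For odd $n$, averaging the subsidies themselves is not enough.

\begin{example}
Let $n=3$, $v_1(e_1)=v_2(e_1)=v_3(e_2)=1$ and $v_2(e_2)=\epsilon\in(0,1/3)$.
Choose $(\{e_1\},\{e_2\},\emptyset)$ or $(\emptyset,\{e_1\},\{e_2\})$ with probability $1/2$ each, and let the targets be the expected values.
This lottery is narrow, and its two subsidy vectors are $(0,\frac{1-\epsilon}2,\frac12)$ and $(\frac12,0,0)$.
The expected total is $(3-\epsilon)/4$, which exceeds $\tau(3)=2/3$.
The second outcome satisfies the harmonic bound.
\end{example}

\section{Agents with Additive Valuations}\label{sec:additive}

In this section the valuations are additive with $v_i(e)\in[-1,1]$. Our main goal is the following theorem.

\begin{theorem}\label{thm:additive}
For additive mixed manna with arbitrary weights, we can compute in polynomial time a lottery with at most $n$ outcomes such that:
\begin{itemize}
\item every outcome is WPROP1 and fPO;
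\item every agent $i$ has $\E[v_i(X_i)]\ge\WPROP_i$ and $\E[s_i]\le1/4$;
\item at least one outcome satisfies the harmonic bound.
\end{itemize}
In particular, a WPROP1 and fPO allocation with $\|\bs\|_1\le\tau(n)$ can be computed in deterministic polynomial time.
\end{theorem}

\paragraph{The Algorithm.}
We compute an efficient fractional allocation whose support is a forest.
Each agent then specifies how she would like her own fractions to be rounded at random, without regard to the others.
Since the support has no cycle, a single lottery can meet all of these specifications.
Algorithm~\ref{alg:forest} lists the steps.

\begin{algorithm}[htbp]
\caption{The Forest Lottery Algorithm}\label{alg:forest}
\KwIn{Additive valuations $v_1,\ldots,v_n$ and weights $w_1,\ldots,w_n$.}
Compute an optimal vertex $\bx$ of the linear program~\eqref{eq:lp}\;
For each agent, compute the distribution of her bundle given by Lemma~\ref{lem:local}\;
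Combine these distributions into a lottery as in Lemma~\ref{lem:glue}\;
\KwOut{An outcome of the lottery that satisfies the harmonic bound.}
\end{algorithm}

\subsection{Computing a Fractional Allocation on a Forest}

Consider the following linear program over the fractional allocations $\bx$:
\begin{equation}\label{eq:lp}
\text{maximize }\ \sum_{i\in N}v_i(x_i)\qquad\text{subject to }\ v_i(x_i)\ge\WPROP_i\ \text{ for all } i\in N.
\end{equation}
Its feasible region is a polytope that contains the point $x_{ie}=w_i$, so an optimal vertex $\bx$ can be computed in polynomial time.
The \emph{support} of $\bx$ is the bipartite graph on $N\cup M$ whose edges are the pairs $(i,e)$ with $x_{ie}>0$.
An allocation $\bX$ is a \emph{rounding} of $\bx$ if $e\in X_i$ implies $x_{ie}>0$.
The next lemma is standard (cf.~\cite{AMS,GSW1}).

\begin{lemma}\label{lem:forest}
The support of $\bx$ is a forest, and every rounding of $\bx$ is fPO.
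\end{lemma}
\begin{proof}
By duality and complementary slackness, there are numbers $\lambda_i\ge1$ and $p_e\in\mathbb{R}$ such that $\lambda_i v_i(e)\le p_e$ for all $i,e$, with equality whenever $x_{ie}>0$.
Here $\lambda_i-1$ is the multiplier of the constraint of agent $i$.
Hence every fractional allocation $\bx'$ has $\sum_i\lambda_iv_i(x'_i)\le\sum_e p_e$, and every rounding of $\bx$ attains equality.
Since all $\lambda_i$ are positive, every rounding is fPO.

Suppose that the support contains a cycle $i_1,e_1,i_2,e_2,\ldots,i_k,e_k,i_{k+1}=i_1$.
If $p_{e_t}=0$ for some $t$, then $i_t$ and $i_{t+1}$ both value $e_t$ at zero, and we move an amount $\epsilon$ of $e_t$ from $i_t$ to $i_{t+1}$.
Otherwise, for every $t$ we move an amount $\epsilon/p_{e_t}$ of $e_t$ from $i_t$ to $i_{t+1}$, so that each agent $i$ on the cycle both gains and loses value $\epsilon/\lambda_i$.
In either case no agent's value changes, and the new point is feasible for all sufficiently small $\epsilon$ of either sign.
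This contradicts the choice of $\bx$ as a vertex.
\end{proof}

\subsection{Rounding the Bundle of One Agent}

\begin{lemma}\label{lem:local}
Let $d$ be the number of items $e$ with $0<x_{ie}<1$.
We can compute in polynomial time the distribution of a random bundle $X_i$, with at most $d+1$ possible values, such that:
\begin{itemize}
\item[(a)] $\Pr[e\in X_i]=x_{ie}$ for every item $e$;
\item[(b)] any two possible values of $v_i(X_i)$ differ by at most $1$;
\item[(c)] agent $i$ can always reach value at least $v_i(x_i)$ by adding or removing at most one item.
\end{itemize}
\end{lemma}
\begin{proof}
The bundle always contains the items with $x_{ie}=1$, and never those with $x_{ie}=0$.
Number the other items $e_1,\ldots,e_d$ so that $a_t=|v_i(e_t)|$ is non-increasing in $t$, and put $a_{d+1}=0$.
We say that the agent \emph{wins} $e_t$ if $v_i(e_t)\ge0$ and she receives it, or if $v_i(e_t)<0$ and she does not receive it.
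Property (a) requires her to win $e_t$ with probability
\[
y_t=\begin{cases}x_{ie_t}, & v_i(e_t)\ge0,\\ 1-x_{ie_t}, & v_i(e_t)<0.\end{cases}
\]

Draw $\theta$ uniformly from $[0,1)$.
For $t=0,\ldots,d$, let $Y_t=y_1+\cdots+y_t$ and $Z_t=\lfloor Y_t+\theta\rfloor$.
Then $z_t=Z_t-Z_{t-1}\in\{0,1\}$, and we let the agent win $e_t$ if and only if $z_t=1$.
Since $\E[Z_t]=Y_t$, property (a) holds.
As $\theta$ increases, each of $Z_1,\ldots,Z_d$ changes at most once, so at most $d+1$ bundles occur.

Summation by parts gives
\begin{equation}\label{eq:parts}
v_i(X_i)-v_i(x_i)=\sum_{t=1}^d a_t(z_t-y_t)=\sum_{t=1}^d(a_t-a_{t+1})(Z_t-Y_t).
\end{equation}
The coefficients $a_t-a_{t+1}$ are non-negative and sum to $a_1\le1$, and each $Z_t$ varies by at most $1$. This proves (b).

For (c), if the agent wins all $d$ items, then $v_i(X_i)\ge v_i(x_i)$.
Otherwise let $q$ be the first index with $z_q=0$.
We have $Z_t=t\ge Y_t$ for $t<q$, and $Z_t-Y_t>-1$ for $t\ge q$.
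So~\eqref{eq:parts} is at least $-a_q$.
Adding $e_q$ if $v_i(e_q)\ge 0$, or removing it if $v_i(e_q)<0$, raises her value by $a_q$.
\end{proof}

\subsection{Combining the Distributions}

\begin{lemma}\label{lem:glue}
We can compute in polynomial time a lottery over at most $n$ roundings of $\bx$ in which the bundle of every agent has the distribution of Lemma~\ref{lem:local}.
\end{lemma}
\begin{proof}
We use an elementary coupling.
Given two distributions with $a$ and $b$ atoms, lay out the atoms of each as consecutive subintervals of $[0,1)$ whose lengths are their probabilities.
Overlaying the two layouts gives a joint distribution with at most $a+b-1$ atoms.
Suppose in addition that each distribution determines a $\{0,1\}$-valued variable, and that the two variables have the same mean in $(0,1)$.
If in both layouts we place the atoms with value $1$ first, then the two variables are always equal.
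The layouts then share an interior endpoint, so the joint distribution has at most $a+b-2$ atoms.

Delete from the support the items that are held by a single agent; these items go to their holders.
We are left with a forest on $n$ agents and $f$ items, with edge set $F$, and $0<x_{ie}<1$ for all $(i,e)\in F$.
Each edge $(i,e)$ carries a $\{0,1\}$-valued variable that indicates whether $i$ receives $e$.
Each vertex prescribes a distribution for the variables on its own edges:
\begin{itemize}
\item agent $i$ prescribes the distribution of Lemma~\ref{lem:local}, which has at most $\deg(i)+1$ atoms;
\item item $e$ prescribes that exactly one variable equals $1$, namely that of $(i,e)$ with probability $x_{ie}$. This distribution has $\deg(e)$ atoms.
\end{itemize}
Both endpoints of an edge $(i,e)$ give its variable the same mean $x_{ie}$.

Order the vertices so that each has at most one earlier neighbor.
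Starting from the trivial distribution with one atom, couple the current distribution with that of each vertex in turn.
A new vertex shares at most one variable with the earlier vertices, and if it shares one, we make the two copies equal as above.
The final distribution agrees with the prescription of every vertex.
In particular every item goes to exactly one agent, so each atom is a rounding of $\bx$.

A vertex with $b$ atoms increases the number of atoms by at most $b-1$, and by at most $b-2$ if it has an earlier neighbor.
The latter happens exactly $|F|$ times.
The number of outcomes is therefore at most
\[
1+\sum_{i}\deg(i)+\sum_{e}(\deg(e)-1)-|F|=1+|F|-f\le n,
\]
where we used $|F|\le n+f-1$.
Coupling never decreases the number of atoms, so all intermediate distributions have at most $n$ atoms as well.
Their probabilities arise from $1$ and the numbers $x_{ie}$ by additions and subtractions, so the construction takes polynomial time.
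\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Take the lottery of Lemma~\ref{lem:glue}.
Its outcomes are fPO by Lemma~\ref{lem:forest}.
They are WPROP1 by Lemma~\ref{lem:local}(c), since $v_i(x_i)\ge\WPROP_i$.
By Lemma~\ref{lem:local}(a) we have $\E[v_i(X_i)]=v_i(x_i)\ge\WPROP_i$, so by Lemma~\ref{lem:local}(b) the lottery is narrow.
Lemmas~\ref{lem:select} and~\ref{lem:harmonic} give the remaining claims.
\end{proof}

The weights were used only to make~\eqref{eq:lp} feasible.
The theorem therefore holds for any targets that some fractional allocation meets.

\subsection{Guaranteeing EF1 for Equal Weights}

\begin{theorem}\label{thm:ef1}
Suppose that the weights are equal, and that the item values all lie in $[0,1]$ or all lie in $[-1,0]$.
Then we can compute in polynomial time an EF1 allocation whose subsidies satisfy the harmonic bound, and hence $\|\bs\|_1\le\tau(n)$.
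\end{theorem}
\begin{proof}
We use the lottery of Aziz et al.~\cite{AFSV} that implements the eating procedure of Bogomolnaia and Moulin~\cite{BM}, and check that it is narrow.
Add dummy items of value zero so that $m=Tn$ for an integer $T\ge1$.
During the time interval $[0,T]$, every agent eats at unit speed her most valuable item that is not yet exhausted, breaking ties by a fixed order.
Form the matrix whose entry in row $(i,t)$ and column $e$ is the amount of $e$ that agent $i$ eats in period $t$, that is, during $(t-1,t]$.
This matrix is doubly stochastic.
By the Birkhoff--von Neumann theorem, it can be written in polynomial time as a convex combination of permutation matrices.
This gives a lottery in which each agent receives, for each period, one item that she ate in that period, and her expected value is the value of what she ate.

At every moment, agent $i$ values her current item at least as much as the current item of anyone else.
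Hence $\E[v_i(X_i)]\ge v_i(M)/n$.
She also values each item that she eats in period $t$ at least as much as each item that anyone eats in period $t+1$.
Consider outcomes $\bX,\bY$ and agents $i,j$, and list $X_i=\{e^1,\ldots,e^T\}$ and $Y_j=\{g^1,\ldots,g^T\}$ by period.
Since $v_i(e^t)\ge v_i(g^{t+1})$ for $t<T$, we get
\[
v_i(Y_j)-v_i(X_i)\le v_i(g^1)-v_i(e^T)\le 1.
\]
Taking $j=i$ shows that the lottery is narrow.
Taking $\bY=\bX$ shows that the envy of $i$ towards $j$ is at most $v_i(g^1)$ for goods, and at most $-v_i(e^T)$ for chores.
So every outcome is EF1, and it remains EF1 when the dummy items are deleted.
Now apply Lemma~\ref{lem:select}.
\end{proof}

\section{Agents with Non-additive Valuations}\label{sec:general}

We now assume only~\eqref{eq:marginal}. The weights are equal until Section~\ref{ssec:limits}.
Fix any order $e_1,\ldots,e_m$ of the items.
For integers $0\le l\le r\le m$, we call $\{e_{l+1},\ldots,e_r\}$ a \emph{block} and write $v_i(l,r)$ for its value. Blocks may be empty.
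An allocation is \emph{contiguous} if all of its bundles are blocks.
For $j\ge1$ and $r\in\{0,\ldots,m\}$, let
\[
\varphi_{i,j}(r)=\min\Big\{\sum_{t=1}^j v_i(k_{t-1},k_t)\ :\ 0=k_0\le k_1\le\cdots\le k_j=r\Big\},
\qquad
\mu_i=\frac{\varphi_{i,n}(m)}{n}.
\]
Thus $\mu_i$ is the smallest possible average value of a bundle in a contiguous allocation.
If $v_i$ is subadditive, then every sum in the definition of $\varphi_{i,n}(m)$ is at least $v_i(M)$, and a division with a single non-empty block attains equality.
In that case $\mu_i=\PROP_i$.

\begin{theorem}\label{thm:general}
For any valuations satisfying~\eqref{eq:marginal}, we can compute in polynomial time a contiguous allocation whose subsidies for the targets $\mu_1,\ldots,\mu_n$ satisfy the harmonic bound, and in which every agent $i$ can reach value at least $\mu_i$ by adding or removing at most one item.
In particular, for subadditive valuations the allocation is PROP1, and a total subsidy of at most $\tau(n)$ makes it proportional.
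\end{theorem}

As in~\cite{WZZ}, we run a moving knife and then round its cuts.
The difference is that the knife follows the functions $\varphi_{i,j}$ in place of the valuations.
These functions bound the value of a block from below by two separate terms, one for each endpoint.
It is convenient to put $\varphi_{i,0}(r)=r$.

\begin{lemma}\label{lem:potential}
For every agent $i$, the following hold at integer arguments.
\begin{itemize}
\item[(a)] $v_i(l,r)\ge\varphi_{i,j}(r)-\varphi_{i,j-1}(l)$ for $j\ge1$ and $l\le r$. In particular, $\varphi_{i,j}(r)\le\varphi_{i,j-1}(r)$.
\item[(b)] $|\varphi_{i,j}(r+1)-\varphi_{i,j}(r)|\le1$ for $j\ge0$ and $r<m$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j=1$, part (a) says that $v_i(l,r)\ge v_i(0,r)-l$, which follows from~\eqref{eq:marginal}.
For $j\ge2$, append the block $\{e_{l+1},\ldots,e_r\}$ to an optimal division of the first $l$ items into $j-1$ blocks.
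The second claim of (a) is the case $l=r$.

Part (b) is clear for $j=0$.
For $j\ge1$, adding $e_{r+1}$ to the last block turns a division of the first $r$ items into one of the first $r+1$ items, and deleting $e_{r+1}$ from its block does the reverse.
By~\eqref{eq:marginal}, either operation changes the sum by at most $1$.
\end{proof}

All values $\varphi_{i,j}(r)$ with $j\le n$ can be computed by dynamic programming from $O(nm^2)$ value queries.
We extend each $\varphi_{i,j}$ to the real interval $[0,m]$ by linear interpolation, and define
\[
\psi_{i,j}(r)=\varphi_{i,j}(r)-j\cdot\mu_i.
\]

\subsection{Computing the Fractional Cuts}

\paragraph{The Algorithm.}
An agent with $\mu_i<0$ is satisfied by the empty bundle.
Following the moving knife of Aziz et al.~\cite{ACIW} for additive mixed manna, we distinguish two cases.
In the \emph{non-negative case}, some agent has $\mu_i\ge0$, and only such agents take part.
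In the \emph{negative case}, all $\mu_i$ are negative, and everybody takes part.
Round $j$ cuts at a point where the largest $\psi_{i,j}$ among the remaining agents is zero; see Algorithm~\ref{alg:knife}.
An agent who is given an interval, even an empty one, is called \emph{served}.

\begin{algorithm}[htbp]
\caption{The Moving Knife for Non-additive Valuations}\label{alg:knife}
\KwIn{The functions $\psi_{i,j}$ and the targets $\mu_i$.}
$A\gets\{i:\mu_i\ge0\}$ in the non-negative case, and $A\gets N$ in the negative case\;
$l\gets0$\;
\For{$j=1,2,\ldots,n$}{
 Let $g(r)=\max_{i\in A}\psi_{i,j}(r)$ for $r\in[l,m]$\;
 \uIf{$g(m)\ge0$, and either $|A|=1$ or we are in the negative case}{
  Give $(l,m]$ to an agent $i\in A$ with $\psi_{i,j}(m)\ge0$, and stop\;
 }
 \ElseIf{$g$ has a zero in $[l,m]$}{
  Let $r$ be the smallest such zero, and give $(l,r]$ to an agent $i\in A$ with $\psi_{i,j}(r)=0$\;
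  $A\gets A\setminus\{i\}$, $l\gets r$\;
 }
}
\KwOut{The intervals of the served agents.}
\end{algorithm}

\begin{lemma}\label{lem:knife}
Algorithm~\ref{alg:knife} runs in polynomial time and gives away all of $(0,m]$.
Every unserved agent $i$ has $\mu_i<0$.
If agent $i$ is given $(l,r]$ in round $j$, then
\begin{equation}\label{eq:served}
\varphi_{i,j}(r)-\varphi_{i,j-1}(l)\ge\mu_i.
\end{equation}
\end{lemma}
\begin{proof}
We maintain the invariant that at the start of round $j$ we have $\psi_{i,j-1}(l)\le0$ for all $i\in A$.
It holds initially, because $\psi_{i,0}(0)=0$, and it holds after every round that cuts at a zero of $g$.
Given the invariant, an agent who is served in round $j$ has $\psi_{i,j}(r)\ge0\ge\psi_{i,j-1}(l)$, which implies~\eqref{eq:served}.

In the non-negative case, the invariant and Lemma~\ref{lem:potential}(a) give, for every $i\in A$,
\[
\psi_{i,j}(l)\le\psi_{i,j-1}(l)-\mu_i\le0
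\qquad\text{and}\qquad
\psi_{i,j}(m)\ge\varphi_{i,n}(m)-j\mu_i=(n-j)\mu_i\ge0.
\]
So $g(l)\le0\le g(m)$, and the continuous function $g$ has a zero in $[l,m]$.
Hence every round serves an agent, and the last agent of $A$ takes the remaining interval.

In the negative case, $A$ is non-empty in each of the $n$ rounds.
If a round serves nobody, then $g(m)<0$ and $g$ has no zero in $[l,m]$.
Thus $g(l)<0$, and the invariant holds in the next round as well.
If round $n$ is reached, then $\psi_{i,n}(m)=0$ for every $i$, so the remaining interval is given away.

Finally, $g$ is the maximum of at most $n$ piecewise linear functions with $m$ pieces each.
Its smallest zero in $[l,m]$ is either $l$ or the root of a non-constant linear piece of some $\psi_{i,j}$.
So all cuts have polynomial size and can be found in polynomial time.
\end{proof}

\subsection{Rounding the Cuts}

Rename the served agents $1,\ldots,q$ in the order of service, so that agent $t$ holds $(r_{t-1},r_t]$ with $0=r_0\le r_1\le\cdots\le r_q=m$.
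If agent $t$ was served in round $j$, write $\alpha_t=\varphi_{t,j-1}$ and $\beta_t=\varphi_{t,j}$, and let
\[
a_t=\alpha_t(\lfloor r_{t-1}\rfloor)-\alpha_t(\lceil r_{t-1}\rceil),
\qquad
b_t=\beta_t(\lceil r_t\rceil)-\beta_t(\lfloor r_t\rfloor).
\]
These are the changes in her lower bound when her left cut and her right cut, respectively, are rounded up instead of down.
By Lemma~\ref{lem:potential}(b), both lie in $[-1,1]$.
We correlate the cuts so that the two changes never reinforce each other.

\paragraph{Rounding Scheme.}
Let $f_t=r_t-\lfloor r_t\rfloor$, and draw a single $\theta$ uniformly from $[0,1)$.
Cut $t$ is rounded to $R_t=\lfloor r_t\rfloor+\xi_t$, where $\xi_t\in\{0,1\}$ depends on the \emph{type} of the cut:
\begin{itemize}
\item for a \emph{low} cut, $\xi_t=1$ if and only if $\theta<f_t$;
\item for a \emph{high} cut, $\xi_t=1$ if and only if $\theta\ge1-f_t$.
\end{itemize}
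Cut $0$ is low.
For $t=1,\ldots,q$, cut $t$ has the same type as cut $t-1$ if $\lfloor r_{t-1}\rfloor=\lfloor r_t\rfloor$ or $a_tb_t\le0$, and the opposite type otherwise.
Agent $t\le q$ receives the block between $R_{t-1}$ and $R_t$. The unserved agents receive nothing.

\begin{lemma}\label{lem:cuts}
The scheme defines a lottery over at most $n$ contiguous allocations that is narrow for the targets $\mu_1,\ldots,\mu_n$.
In each outcome, every agent can reach her target by adding or removing at most one item.
\end{lemma}
\begin{proof}
Since $f_0=f_q=0$, we have $R_0=0$ and $R_q=m$.
If $\lfloor r_{t-1}\rfloor<\lfloor r_t\rfloor$, then $R_{t-1}\le R_t$ however the two cuts are rounded.
If $\lfloor r_{t-1}\rfloor=\lfloor r_t\rfloor$, then $f_{t-1}\le f_t$ and the cuts have the same type, so again $R_{t-1}\le R_t$.
Hence every $\theta$ gives a contiguous allocation.
Each of $\xi_1,\ldots,\xi_{q-1}$ changes at most once as $\theta$ increases.
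So $[0,1)$ splits into at most $q\le n$ half-open intervals on which all cuts are constant, and these intervals give the outcomes and their probabilities.

For an unserved agent $i$, take $U_i=0>\mu_i$.
For a served agent $t$, let
\[
L=\beta_t(R_t)-\alpha_t(R_{t-1})=\beta_t(\lfloor r_t\rfloor)-\alpha_t(\lfloor r_{t-1}\rfloor)+a_t\xi_{t-1}+b_t\xi_t.
\]
Lemma~\ref{lem:potential}(a) gives $L\le v_t(X_t)$.
We have $\E[\xi_{t-1}]=f_{t-1}$ and $\E[\xi_t]=f_t$, and $\alpha_t,\beta_t$ are linear between consecutive integers.
Therefore $\E[L]=\beta_t(r_t)-\alpha_t(r_{t-1})\ge\mu_t$ by~\eqref{eq:served}.

\emph{Case 1: $\lfloor r_{t-1}\rfloor=\lfloor r_t\rfloor$.}
The bundle $X_t$ is either empty or consists of one fixed item.
So $U_t=v_t(X_t)$ varies by at most $1$, and $\E[U_t]\ge\E[L]\ge\mu_t$.
In particular, one of her possible bundles has value at least $\mu_t$, and it differs from her bundle in any outcome by at most one item.

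\emph{Case 2: $\lfloor r_{t-1}\rfloor<\lfloor r_t\rfloor$.}
Take $U_t=L$.
When we pass from one outcome to another, let $\Delta_1$ and $\Delta_2$ be the changes in $a_t\xi_{t-1}$ and $b_t\xi_t$.
If $a_tb_t\le0$, then $\xi_{t-1}$ and $\xi_t$ are monotone in $\theta$ in the same direction.
If $a_tb_t>0$, they are monotone in opposite directions.
In both situations $\Delta_1\Delta_2\le0$.
Since $|\Delta_1|,|\Delta_2|\le1$, we get $|\Delta_1+\Delta_2|\le1$, so $L$ varies by at most $1$.

It remains to check the last claim in Case 2.
Start from any outcome, and compare it with an outcome in which $L\ge\mu_t$.
As $\Delta_1\Delta_2\le0$, we have $\max\{\Delta_1,\Delta_2\}\ge\Delta_1+\Delta_2$.
So moving only one of the two endpoints to its position in the second outcome already gives endpoints $l',r'$ with $\beta_t(r')-\alpha_t(l')\ge\mu_t$.
We have $l'\le\lfloor r_{t-1}\rfloor+1\le\lfloor r_t\rfloor\le r'$, so Lemma~\ref{lem:potential}(a) gives $v_t(l',r')\ge\mu_t$.
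This block differs from $X_t$ by at most one item.
\end{proof}

Applying Lemmas~\ref{lem:select} and~\ref{lem:harmonic} to this lottery proves Theorem~\ref{thm:general}.

\subsection{General Weights and Lower Bounds}\label{ssec:limits}

With arbitrary weights, submodular valuations reduce to additive ones.

\begin{corollary}\label{cor:submodular}
For submodular valuations, monotone or not, and arbitrary weights, we can compute in polynomial time a WPROP1 allocation whose subsidies satisfy the harmonic bound, and hence $\|\bs\|_1\le\tau(n)$.
\end{corollary}
\begin{proof}
Define additive valuations by $u_i(e_k)=v_i(0,k)-v_i(0,k-1)\in[-1,1]$.
Then $u_i(M)=v_i(M)$.
Build any set $S$ by adding its items in increasing order of index.
By submodularity, adding $e_k$ increases $v_i$ by at least $u_i(e_k)$, so $v_i(S)\ge u_i(S)$.
Apply Theorem~\ref{thm:additive} to $u_1,\ldots,u_n$.
Passing from $u_i$ to $v_i$ keeps the shares, preserves WPROP1 and does not increase any subsidy.
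As $h$ is non-decreasing, the harmonic bound still holds.
\end{proof}

Finally, we show that the proportionality guarantee of Theorem~\ref{thm:general} fails if we drop either subadditivity or the equality of the weights.

\begin{lemma}\label{lem:limits}
In each of the following settings, there are instances with two agents and valuations satisfying~\eqref{eq:marginal} in which every allocation needs a total subsidy of $\Omega(m)$:
\begin{itemize}
\item[(a)] equal weights and identical monotone valuations, for goods as well as for chores;
\item[(b)] weights $(2/3,1/3)$ and monotone subadditive valuations for goods.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $m=2k$.
For goods, take $v(S)=\max\{|S|-k,0\}$.
The share is $k/2$, and some agent has at most $k$ items and hence value $0$.
For chores, take $v(S)=-\min\{|S|,k\}$.
The share is $-k/2$, and some agent has at least $k$ items and hence value $-k$.
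In both cases that agent needs $m/4$ dollars.

(b) Let $m=6k$, $v_2(S)=|S|$, and $v_1(S)=\gamma(|S|)$, where
\[
\gamma(t)=\begin{cases}t,&0\le t\le2k,\\ 2k,&2k\le t\le4k,\\ t-2k,&4k\le t\le6k.\end{cases}
\]
To see that $v_1$ is subadditive, let $t\le t'$ and $t+t'\le 6k$.
If $t\le2k$, then $\gamma(t+t')\le t+\gamma(t')=\gamma(t)+\gamma(t')$.
Otherwise $\gamma(t)+\gamma(t')\ge4k\ge\gamma(t+t')$.

The two shares are $8k/3$ and $2k$.
If agent $1$ receives at most $4k$ items, her value is at most $2k$, and she needs at least $2k/3$ dollars.
If she receives more, the two values sum to $4k$ while the two shares sum to $14k/3$.
Either way, $\|\bs\|_1\ge2k/3=m/9$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have shown that the optimal subsidy $\tau(n)$ for weighted additive mixed manna can be attained in polynomial time, together with WPROP1 and fPO.
For equal weights, the same bound is compatible with EF1 when the items are additive goods or additive chores, and it extends to all subadditive valuations.

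Several questions remain.
We obtain EF1 and fPO from different lotteries, and we do not know whether a single allocation can always have both properties and subsidy at most $\tau(n)$.
Nor do we know whether Theorem~\ref{thm:ef1} extends to mixed manna.
The bound $\tau(n)$ is optimal in the worst case over the weights, and it would be interesting to find the optimal bound for each fixed weight vector.
Finally, our results do not determine the subsidy needed for maximin share fairness with general $n$, a question raised in~\cite{WZZ}.

\end{document}
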